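\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\O{\mathcal O}\def\cB{\mathcal B}\def\cF{\mathcal F}
\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\fc{\mathfrak c}\def\fC{\mathfrak C}
\def\uX{\underline X}\def\uZ{\underline Z}\def\uM{\underline M}
\def\tX{\tilde X}\def\iy{\infty}\def\es{\emptyset}\def\sm{\setminus}
\def\Spec{\operatorname{Spec}}\def\supp{\operatorname{supp}}
\def\ev{\operatorname{ev}}
\begin{document}
\title{Affine $C^\infty$-schemes without the Lindel\"of condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
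\maketitle

\begin{abstract}
An affine $C^\iy$-scheme is Hausdorff, and its topology is smoothly generated. Joyce proved that a local $C^\iy$-ringed space $\uX$ with these two properties is affine, and has partitions of unity, provided it is Lindel\"of.

We replace the Lindel\"of hypothesis by necessary and sufficient conditions. To $\uX$ we attach a zero-dimensional space $\tX$ with a perfect map $\tX\to X$. Then $\uX$ is affine if and only if $\tX$ is $\N$-compact, and $\uX$ has partitions of unity if and only if $\tX$ is ultraparacompact. From this we find the largest classes of topological spaces, closed under products with compact spaces, on which Joyce's two theorems hold.

Paracompactness is not enough, even for $C^\iy$-schemes. We construct a completely metrizable $C^\iy$-scheme of cardinality $2^{\aleph_0}$ which is a union of two affine open subschemes, but is not affine.
\end{abstract}

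\tableofcontents

\section{Introduction}
\label{s1}

Let $\uX=(X,\O_X)$ be a local $C^\iy$-ringed space. Evaluating global sections at points of $X$ gives a canonical morphism $\uX\to\Spec\O_X(X)$. It is an isomorphism exactly when $\uX$ is an {\it affine $C^\iy$-scheme}, in the sense of Dubuc \cite{Dubu} and Joyce \cite{Joyc}. For this to happen $X$ must be Hausdorff, and its topology must be {\it smoothly generated}, meaning that the non-vanishing sets of global sections form a basis. We call $\uX$ {\it smoothly regular\/} if these two conditions hold.

Joyce \cite[Th.s 4.40 \& 4.41]{Joyc} proved that if $\uX$ is smoothly regular and {\it Lindel\"of\/} then $\O_X$ is fine, and $\uX$ is affine. He points out that the Lindel\"of condition, unlike the other two, is not necessary. It is also inconvenient, as it passes neither to products nor to open subspaces. Later work on derived $C^\iy$-geometry keeps it, or strengthens it to second countability; see Steffens \cite{Stef1,Stef2}.

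There are older results for algebras of real functions. The construction of partitions of unity on Lindel\"of spaces goes back to Bonic and Frampton \cite{BoFr}, see also Kriegl and Michor \cite[Th.~16.10]{KrMi}. Kriegl, Michor and Schachermayer \cite{KMS} interpret the statement that all characters are point evaluations as a completeness property. They deduce it from the existence of partitions of unity, barring measurable cardinals.

We prove three things. The topological terms are explained in \S\ref{s21}.
\begin{itemize}
\item[(I)] {\it A necessary and sufficient criterion\/} (Theorem \ref{main}). Each smoothly regular $\uX$ has a canonical {\it Boolean cover\/} $\tX$, a zero-dimensional space with a perfect map to $X$. Then $\uX$ is affine if and only if $\tX$ is $\N$-compact, and $\O_X$ is fine if and only if $\tX$ is ultraparacompact.
\item[(II)] {\it The optimal topological hypothesis\/} (Theorem \ref{opt}). In Joyce's criterion for affineness, `Lindel\"of' can be weakened to `every zero-dimensional space with a perfect map to $X$ is $\N$-compact'. No larger class of spaces closed under products with compact spaces will do. The same is true for fineness, with `ultraparacompact' in place of `$\N$-compact'.

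For example, both theorems hold on any paracompact space of non-measurable cardinality which is a countable union of closed, locally Lindel\"of subspaces (Corollary \ref{concrete}). This covers CW complexes and metric simplicial complexes of such cardinality, with any smoothly regular structure sheaf.
\item[(III)] {\it A counterexample\/} (Theorem \ref{counter}). One might hope that paracompact Hausdorff $C^\iy$-schemes of non-measurable cardinality are always affine. This is false, even for completely metrizable $C^\iy$-schemes covered by two affines.
\end{itemize}

The main tool is an averaging operator from clopen subsets of $\tX$ to sections of $\O_X$. Averaging over the fibres of a zero-dimensional cover is an idea of Milutin, developed for continuous functions by Ditor \cite{Dito} and others; see Valov \cite{Valo} for non-compact spaces. Our averages are polynomials in bump functions, and so make sense in any sheaf of commutative rings.

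Known examples in dimension theory give part of (III), on taking the sheaf of locally constant functions. Roy's metrizable space \cite{Roy} is not $\N$-compact by Nyikos \cite{Nyik}, so it is smoothly regular and not affine. Broverman's locally compact space \cite{Brov} is a realcompact, non-affine $C^\iy$-scheme, but it is not paracompact. The point of (III) is to be metrizable and locally affine at once, and we know of no earlier example. We use Roy's idea of joining the branches of a tree by extra limit points, as developed by Kulesza \cite{Kule}, together with van Douwen's method \cite{Douw} of choosing convergent sequences by transfinite induction.

Section \ref{s2} gives background material. We prove (I) in \S\ref{s3}, (II) in \S\ref{s4}, and (III) in \S\ref{s5}. One question that we have not settled is stated in Remark \ref{open}. We work in ZFC, and write $\N=\{0,1,\ldots\}$ and $\fc=2^{\aleph_0}$.

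\section{Background material}
\label{s2}

\subsection{Some zero-dimensional topology}
\label{s21}

All our topological spaces are Hausdorff. A space is {\it zero-dimensional\/} if its clopen (closed and open) subsets form a basis. A map $p:Y\to X$ is {\it perfect\/} if it is continuous and closed, with compact fibres. It need not be surjective. We use the following facts from Engelking \cite[\S 3.7 \& Th.~5.1.35]{Enge}:
\begin{itemize}
\item Compositions of perfect maps, closed embeddings, and projections $X\times K\to X$ with $K$ compact, are perfect.
\item If $p:Y\to X$ is perfect and $e:Y\to K$ is continuous, then $(p,e):Y\to X\times K$ is perfect.
\item Perfect maps take locally finite families to locally finite families.
\item If $p:Y\to X$ is perfect and $X$ is paracompact, then so is $Y$.
\end{itemize}

\begin{dfn}
A space $Y$ is {\it ultraparacompact\/} if every open cover is refined by a partition of $Y$ into clopen sets. It is enough to find a clopen refinement which is {\it $\sigma$-locally finite}, that is, a union of locally finite families $\cV_0,\cV_1,\ldots$. For we can then well-order its members, with $\cV_n$ before $\cV_{n+1}$, and remove from each member the union of its predecessors, which is clopen.

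A {\it clopen ultrafilter\/} on $Y$ is an ultrafilter $\cF$ in the Boolean algebra of clopen sets. It is {\it countably complete\/} if every countable clopen cover of $Y$ has a member in $\cF$, or equivalently, if countable subfamilies of $\cF$ have nonempty intersection. It {\it converges\/} to $y$ if it contains all clopen neighbourhoods of $y$, that is, if $y\in\bigcap\cF$.

A zero-dimensional space is {\it $\N$-compact\/} if every countably complete clopen ultrafilter on it converges. By Herrlich \cite{Herr} and Chew \cite{Chew}, these are the closed subspaces of powers of $\N$.

A set is {\it measurable\/} if it carries a non-principal countably complete ultrafilter. Sets of cardinality at most $\fc$ are not measurable.
\end{dfn}

A paracompact space is ultraparacompact if and only if its covering dimension satisfies $\dim\le 0$. A normal space has $\dim\le 0$ if it has a $\sigma$-locally finite cover by closed subspaces with $\dim\le 0$. See \cite[Th.s 7.2.1, 7.2.3 \& 7.2.4]{Enge}.

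\begin{lem}
\label{fibre}
Let $p:Y\to X$ be perfect, with $Y$ zero-dimensional.
\begin{itemize}
\item[\bf(a)] Let $\cW$ be an open cover of $Y$. Each $x\in X$ has an open neighbourhood $U_x$ with $p^{-1}(U_x)\subseteq N_x$, where $N_x$ is a finite union of clopen sets, each contained in a member of $\cW$.
\item[\bf(b)] Let $\cF$ be a clopen ultrafilter on $Y$. If some $x\in X$ lies in $p(C)$ for all $C\in\cF$, then $\cF$ converges.
\end{itemize}
\end{lem}

\begin{proof}
For (a), choose $N_x\supseteq p^{-1}(x)$ by compactness, and put $U_x=X\sm p(Y\sm N_x)$. For (b), the compact sets $C\cap p^{-1}(x)$ have the finite intersection property.
\end{proof}

\subsection{Bump functions and $\R$-points}
\label{s22}

We follow the notation of \cite[\S 4]{Joyc}.

\begin{dfn}
Let $\uX$ be a local $C^\iy$-ringed space and $c\in\O_X(X)$. Write $c_x\in\O_{X,x}$ for the germ of $c$ at $x$, and $c_*(x)\in\R$ for its value in the residue field. The function $c_*$ is continuous, and $\supp c=\{x:c_x\ne0\}$ is closed. As the stalks are local, $c$ is invertible if $c_*$ has no zeros. For smooth $\theta:\R\to\R$ we write $\theta(c)$ for the $C^\iy$-ring operation $\Phi_\theta(c)$.

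A family of sections is {\it locally finite\/} if their supports are. Its sum is then a section. We call $\O_X$ {\it fine\/} if for every open cover $\{U_i:i\in I\}$ there is a locally finite family $\eta_i\in\O_X(X)$ with $\supp\eta_i\subseteq U_i$ and $\sum_i\eta_i=1$.

Put $\cB=\{b\in\O_X(X):0\le b_*\le1\}$. A {\it bump function at\/} $x$ is an element $b\in\cB$ with $b_x=1$. An {\it $\R$-point\/} is a $C^\iy$-ring morphism $\phi:\O_X(X)\to\R$. An example is the {\it evaluation\/} $\ev_x:c\mapsto c_*(x)$.
\end{dfn}

The next lemma is standard; compare \cite[\S 4.7]{Joyc} and \cite{KMS}.

\begin{lem}
\label{basic}
Let $\uX$ be smoothly regular, $x\in X$, and $\phi$ be an $\R$-point.
\begin{itemize}
\item[\bf(a)] If $\theta$ is equal to a constant $r$ near $c_*(x)$, then $\theta(c)_x=r$.
\item[\bf(b)] Every neighbourhood of $x$ contains the support of a bump function at $x$.
\item[\bf(c)] If $\phi(b)\ne0$ for all bump functions $b$ at $x$, then $\phi=\ev_x$.
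\item[\bf(d)] If $c_*\ge0$ then $\phi(c)\ge0$. If $(a_n)_{n\in\N}$ is locally finite with $(a_n)_*\ge0$, then $\phi(a_n)=0$ for all but finitely many $n$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), choose a smooth $\zeta$ with $(\theta-r)\zeta=0$ and $\zeta(c_*(x))=1$. Then $(\theta(c)-r)\zeta(c)=0$, and $\zeta(c)_x$ is invertible.

For (b), choose $c$ with $c_*(x)\ne0$ and $c_*=0$ outside the neighbourhood. Take $b=\theta(c)$, where $\theta:\R\to[0,1]$ is $1$ near $c_*(x)$ and $0$ near $0$, and apply (a).

For (c), suppose $\phi(c)\ne c_*(x)$. Take $\theta:\R\to[0,1]$ equal to $1$ near $c_*(x)$, with $\theta(\phi(c))=0$. Then $\theta(c)$ is a bump function at $x$ killed by $\phi$.

For (d), the section $c-\phi(c)$ is not invertible, so $\phi(c)$ is a value of $c_*$. This gives the first part. Now let $S=\{n:\phi(a_n)>0\}$ and $a=\sum_{n\in S}na_n/\phi(a_n)$. The first part gives $\phi(a)\ge n$ for each $n\in S$, so $S$ is finite.
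\end{proof}

The next fact is implicit in the proof of \cite[Th.~4.41]{Joyc}.

\begin{lem}
\label{points}
A smoothly regular $\uX$ is affine if and only if every $\R$-point is an evaluation.
\end{lem}

\begin{proof}
Put $\fC=\O_X(X)$. By \cite[Th.~4.20 \& Prop.~4.34]{Joyc}, $\uX$ is affine if and only if the canonical morphism $\uX\to\Spec\fC$ is an isomorphism. On points it is $x\mapsto\ev_x$, a topological embedding by smooth regularity. So it is enough to show that the maps of stalks $\fC_{\ev_x}\to\O_{X,x}$ are bijective.

Every germ at $x$ extends to a global section, by multiplying a representative by a bump function of small support. So the stalk map is surjective. The localization $\fC\to\fC_{\ev_x}$ is surjective by \cite[Prop.~2.14]{Joyc}. If $c\in\fC$ has $c_x=0$, then $bc=0$ for some bump function $b$ at $x$. As $b$ is invertible in $\fC_{\ev_x}$, the image of $c$ there is zero. So the stalk map is injective.
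\end{proof}

Our proofs that a condition is necessary for affineness will all use:

\begin{lem}
\label{nec}
Let $\uX$ be affine, and $p:Y\to X$ be perfect with $Y$ zero-dimensional. Suppose that for all $c\in\O_X(X)$ and $\epsilon>0$ there is a countable clopen cover of $Y$, on each member of which $c_*\circ p$ varies by at most $\epsilon$. Then $Y$ is $\N$-compact.

The hypothesis on covers holds if each $c_*\circ p$ is locally constant.
\end{lem}

\begin{proof}
Let $\cF$ be a countably complete clopen ultrafilter on $Y$. It contains sets on which $c_*\circ p$ varies arbitrarily little, so $c_*\circ p$ has a limit $\phi(c)\in\R$ along $\cF$. Since smooth functions are continuous, $\phi$ is an $\R$-point. Hence $\phi=\ev_x$ for some $x$. If $x\notin p(C)$ for some $C\in\cF$, then a bump function $b$ at $x$ supported off $p(C)$ has $\phi(b)=0$, a contradiction. So $\cF$ converges by Lemma \ref{fibre}(b).

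For the last part, use the preimages of the intervals $[m\epsilon,(m+1)\epsilon)$, $m\in\Z$.
\end{proof}

\section{The Boolean cover of a $C^\iy$-ringed space}
\label{s3}

Throughout this section $\uX$ is smoothly regular.

\subsection{The definition of the Boolean cover}

The idea is to treat each $b\in\cB$ as a coin which, at the point $x$, shows $1$ with probability $b_*(x)$, and to record all possible outcomes of tossing all the coins.

\begin{dfn}
\label{cover}
Put $K=\{0,1\}^{\cB}$, a compact zero-dimensional space. For $b\in\cB$ write $b^{[1]}=b$ and $b^{[0]}=1-b$. The {\it Boolean cover\/} of $\uX$ is
\[
\tX=\bigl\{(x,\xi)\in X\times K:x\in\supp b^{[\xi_b]}\text{ for all }b\in\cB\bigr\},
\]
with projection $\pi:\tX\to X$. It is closed in $X\times K$, so $\pi$ is perfect. The fibre over $x$ is $\{x\}\times K_x$, where
\begin{equation}
K_x=\prod\nolimits_{b\in\cB}\bigl\{\epsilon\in\{0,1\}:(b^{[\epsilon]})_x\ne0\bigr\}.
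\label{fib}
\end{equation}
Each factor is nonempty, as $b^{[0]}+b^{[1]}=1$. Thus $\pi$ is surjective.

For $b\in\cB$ let $V_b=\{(x,\xi)\in\tX:\xi_b=1\}$. This is clopen, and
\begin{equation}
\pi^{-1}\bigl(\{x:b_x=1\}\bigr)\subseteq V_b\subseteq\pi^{-1}(\supp b).
\label{sand}
\end{equation}

Suppose $(x,\xi)\in\tX$ lies in $U\times C$, with $U\subseteq X$ open and $C\subseteq K$ clopen. Take a bump function $b$ at $x$ supported in $U$. By \eqref{sand}, $V_b\cap(X\times C)$ is a clopen neighbourhood of $(x,\xi)$ inside $U\times C$. Hence $\tX$ is zero-dimensional.
\end{dfn}

\subsection{Averaging over the fibres}

We now assign to each clopen set in $\tX$ its `probability', as a section of $\O_X$.

\begin{prop}
\label{avg}
There is a finitely additive map $\mu$ from the clopen subsets of $\tX$ to $\O_X(X)$ such that:
\begin{itemize}
\item[\bf(a)] $\mu(\tX)=1$, and $\mu(V_b)=b$ for all $b\in\cB$.
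\item[\bf(b)] $\supp\mu(V)\subseteq\pi(V)$ and $\mu(V)_*\ge0$ for all clopen $V$.
\item[\bf(c)] If $\{V_i:i\in I\}$ is a locally finite family of clopen sets, then $\{\mu(V_i):i\in I\}$ is locally finite. If the $V_i$ also partition $\tX$, then $\sum_i\mu(V_i)=1$.
\end{itemize}
\end{prop}

\begin{proof}
Any clopen $C\subseteq K$ has the form $S\times\{0,1\}^{\cB\sm F}$, for a finite set $F\subseteq\cB$ and some $S\subseteq\{0,1\}^F$. Define
\begin{equation}
m(C)=\sum_{\epsilon\in S}\,\prod_{b\in F}b^{[\epsilon_b]}\in\O_X(X).
\label{poly}
\end{equation}
Since $b^{[0]}+b^{[1]}=1$, enlarging $F$ does not change $m(C)$. So $m$ is well defined and finitely additive, with $m(K)=1$.

Suppose $C\cap K_x=\es$. By \eqref{fib}, for each $\epsilon\in S$ there is $b\in F$ with $(b^{[\epsilon_b]})_x=0$. So every term in \eqref{poly} has zero germ at $x$, and $m(C)_x=0$. By additivity it follows that, for any clopen $C$, {\it the germ $m(C)_x$ depends only on $C\cap K_x$}.

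Let $V\subseteq\tX$ be clopen and $x\in X$. The fibre of $V$ over $x$ is clopen in the compact set $K_x$, so it equals $C\cap K_x$ for some clopen $C\subseteq K$. Define $\mu(V)_x=m(C)_x$. This is independent of the choice of $C$. The symmetric difference of $V$ and $\tX\cap(X\times C)$ is closed and misses $\pi^{-1}(x)$. As $\pi$ is closed, it misses the fibres over a neighbourhood of $x$, so the same $C$ serves at all points of this neighbourhood. Therefore the germs $\mu(V)_x$ define a section $\mu(V)\in\O_X(X)$.

Finite additivity and (a) can be checked on germs, where they follow from \eqref{poly}. If $x\notin\pi(V)$ we can take $C=\es$, and each factor in \eqref{poly} has nonnegative values. This proves (b).

The first part of (c) follows from (b), as $\pi$ is perfect. For the second part, only finitely many $V_i$ meet a given fibre $\pi^{-1}(x)$. If $V$ is their union, then $\mu(\tX\sm V)_x=0$ by (b). So $\sum_i\mu(V_i)_x=\mu(V)_x=1$.
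\end{proof}

\subsection{Criteria for partitions of unity, and for affine $C^\iy$-schemes}

Here is our first main result.

\begin{thm}
\label{main}
Let $\uX$ be a smoothly regular local $C^\iy$-ringed space, with Boolean cover $\tX$. Then:
\begin{itemize}
\item[\bf(a)] $\O_X$ is fine if and only if $\tX$ is ultraparacompact.
\item[\bf(b)] $\uX$ is an affine $C^\iy$-scheme if and only if $\tX$ is $\N$-compact.
\end{itemize}
\end{thm}

\begin{proof}
For (a), first let $\tX$ be ultraparacompact, and $\{U_i:i\in I\}$ be an open cover of $X$. Refining $\{\pi^{-1}(U_i)\}$ by a clopen partition and grouping its members, we get a clopen partition $\{V_i:i\in I\}$ with $V_i\subseteq\pi^{-1}(U_i)$. By Proposition \ref{avg}, $\{\mu(V_i)\}$ is a locally finite partition of unity subordinate to $\{U_i\}$.

Conversely, let $\O_X$ be fine, and $\cW$ be an open cover of $\tX$. Take $U_x,N_x$ as in Lemma \ref{fibre}(a), and a locally finite partition of unity $\{\eta_x:x\in X\}$ subordinate to $\{U_x\}$. The sections $s=\sum_x\eta_x^2$ and $t=\sum_x\eta_x^4$ have positive values, and
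\[
t_*\le s_*\cdot\max\nolimits_x(\eta_x)_*^2.
\]
So at each point of $X$, one of the sections $\eta_x^2st^{-1}$ has value at least $1$. Choose a smooth $\theta:\R\to[0,1]$ which is $0$ near $0$ and $1$ on $[\frac12,\iy)$, and put $b(x)=\theta(\eta_x^2st^{-1})\in\cB$. By Lemma \ref{basic}(a) we have $\supp b(x)\subseteq\supp\eta_x$, and at each point of $X$ some $b(x)$ has germ $1$. By \eqref{sand}, the sets $V_{b(x)}$ are a locally finite clopen cover of $\tX$, with $V_{b(x)}\subseteq N_x$. Splitting each of them into finitely many pieces gives a locally finite clopen refinement of $\cW$. Thus $\tX$ is ultraparacompact.

For (b), first let $\tX$ be $\N$-compact, and $\phi$ be an $\R$-point. Put $\nu(V)=\phi(\mu(V))$. By Lemma \ref{basic}(d), $\nu$ is a finitely additive probability measure on the clopen sets of $\tX$. Its null sets form a proper ideal, so there is a clopen ultrafilter $\cF$ containing no null set.

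We claim that $\cF$ is countably complete. Let $C_0,C_1,\ldots$ be a clopen cover of $\tX$. The clopen sets $T_n=\tX\sm(C_0\cup\cdots\cup C_n)$ form a locally finite family. By Proposition \ref{avg}(b),(c) and Lemma \ref{basic}(d), $\nu(T_n)=0$ for some $n$. Then $T_n\notin\cF$, so one of $C_0,\ldots,C_n$ lies in $\cF$, as claimed.

Hence $\cF$ converges to some $(x,\xi)\in\tX$. If $b$ is a bump function at $x$, then $(x,\xi)\in V_b$ by \eqref{sand}. So $V_b\in\cF$, and $\phi(b)=\nu(V_b)>0$. Lemma \ref{basic}(c) gives $\phi=\ev_x$, and $\uX$ is affine by Lemma \ref{points}.

Conversely, let $\uX$ be affine. Choose a smooth $\theta:\R\to[0,1]$ which is $1$ on $[-\frac23,\frac23]$ and $0$ outside $[-\frac34,\frac34]$. Given $c\in\O_X(X)$ and $n\ge1$, put $b(k)=\theta(nc-k)$ for $k\in\Z$. By Lemma \ref{basic}(a) and \eqref{sand}, the sets $V_{b(k)}$ cover $\tX$, and $c_*\circ\pi$ varies by at most $2/n$ on each of them. So $\tX$ is $\N$-compact by Lemma \ref{nec}.
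\end{proof}

We deduce a sheaf version of the result of \cite{KMS} quoted in \S\ref{s1}.

\begin{cor}
\label{meas}
Let $\uX$ be smoothly regular, with $\O_X$ fine. Then $\uX$ is affine if and only if $X$ has no measurable closed discrete subspace.
\end{cor}

\begin{proof}
Suppose $\uX$ is not affine, so some countably complete clopen ultrafilter $\cF$ on $\tX$ does not converge. The clopen sets outside $\cF$ cover $\tX$. Refine this cover by a partition into nonempty clopen sets $V_i$, $i\in I$. Then $\{J\subseteq I:\bigcup_{i\in J}V_i\in\cF\}$ shows that $I$ is measurable. Pick $y_i\in V_i$. The family of points $\pi(y_i)$ is locally finite, so they form a closed discrete subspace of $X$ with the same cardinality as $I$.

Conversely, let $D\subseteq X$ be closed and discrete, with a non-principal countably complete ultrafilter $\mathcal U$. Pick $y_d\in\pi^{-1}(d)$ for $d\in D$. The clopen sets $C$ with $\{d:y_d\in C\}\in\mathcal U$ form a countably complete clopen ultrafilter on $\tX$. It does not converge, as each point has a clopen neighbourhood containing at most one $y_d$. So $\uX$ is not affine.
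\end{proof}

\section{The optimal topological hypothesis}
\label{s4}

\subsection{Properties (A) and (F)}

Theorem \ref{main} depends on $\O_X$. We now look for conditions on $X$ alone. A smoothly regular space is completely regular, so we consider only such $X$.

\begin{dfn}
A completely regular space $X$ has {\it property\/} (A) if every zero-dimensional space $Y$ with a perfect map $Y\to X$ is $\N$-compact. It has {\it property\/} (F) if every such $Y$ is ultraparacompact.

Like the Lindel\"of property, both pass to closed subspaces of $X$, and to products of $X$ with compact spaces.
\end{dfn}

\begin{thm}
\label{opt}
For a completely regular space $X$, the following are equivalent:
\begin{itemize}
\item[\bf(i)] $X$ has property {\rm(A)}.
\item[\bf(ii)] Every smoothly regular $\uZ$ with a perfect map $Z\to X$ is affine.
\item[\bf(iii)] For every compact $K$, every smoothly regular $\uZ$ with $Z=X\times K$ is affine.
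\end{itemize}
The same holds with `{\rm(F)}' in place of `{\rm(A)}' and `has fine structure sheaf' in place of `is affine'. In this case {\bf(i)}--{\bf(iii)} are also equivalent to:
\begin{itemize}
\item[\bf(iv)] Let $\cR$ be any sheaf of commutative rings on $X$ such that, whenever $x\in U\subseteq X$ with $U$ open, some $b\in\cR(X)$ has $b_x=1$ and $\supp b\subseteq U$. Then $\cR$ is fine.
\end{itemize}
\end{thm}

\begin{proof}
In both cases (i) implies (ii) by Theorem \ref{main}, as $\tilde Z\to Z\to X$ is perfect. Clearly (ii) implies (iii).

Assume (iii), and let $p:Y\to X$ be perfect with $Y$ zero-dimensional. The indicator functions of the clopen sets give an embedding $e:Y\to K$ into a power $K$ of $\{0,1\}$. The map $(p,e)$ is perfect and injective, and identifies $Y$ with a closed subspace of $Z=X\times K$. For open $W\subseteq Z$ let
\begin{equation}
\O_Z(W)=\bigl\{c:W\to\R\text{ continuous}:c|_{W\cap Y}\text{ is locally constant}\bigr\}.
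\label{lc}
\end{equation}
This makes $\uZ=(Z,\O_Z)$ a local $C^\iy$-ringed space.

We check that its topology is smoothly generated. At points outside $Y$ this follows from complete regularity. Let $(x,\xi)\in Y$ lie in an open box $U\times K_1$. Choose a continuous $h:X\to[0,1]$ which vanishes outside $U$ and is $1$ on an open neighbourhood $U'$ of $x$. As $e$ is an embedding, there is a clopen $K_2$ with $\xi\in K_2\subseteq K_1$ and $e^{-1}(K_2)\subseteq p^{-1}(U')$. The function $(x',\xi')\mapsto h(x')1_{K_2}(\xi')$ is $1$ at $(x,\xi)$ and vanishes outside $U\times K_1$. It lies in $\O_Z(Z)$, since on $Y$ it is the indicator function of $e^{-1}(K_2)$.

So $\uZ$ is smoothly regular. If it is affine then $Y$ is $\N$-compact, by Lemma \ref{nec} for the inclusion $Y\to Z$. Suppose instead that $\O_Z$ is fine. Extend a given open cover of $Y$ to $Z$, including the set $Z\sm Y$, and take a subordinate locally finite partition of unity $\{\eta_i\}$. The sets $\{y\in Y:\eta_i(y)\ne0\}$ give a locally finite clopen refinement, so $Y$ is ultraparacompact. Thus (iii) implies (i) in both cases.

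To see that (F) implies (iv), repeat Definition \ref{cover} and Proposition \ref{avg} with $\cB=\cR(X)$. Apart from the assertion $\mu(V)_*\ge0$, which we omit, they use only ring operations and the sections $b$ in (iv). (Where $\cR_x=0$ the fibre is empty, and all assertions about germs are trivial.) The first paragraph of the proof of Theorem \ref{main} then shows that $\cR$ is fine.

Finally assume (iv), and let $p:Y\to X$ be perfect with $Y$ zero-dimensional. Let $\cR(U)$ be the ring of locally constant real functions on $p^{-1}(U)$. Given $x\in U$, choose a clopen $N$ with $p^{-1}(x)\subseteq N\subseteq p^{-1}(U)$. As $p$ is closed, $b=1_N$ has $b_x=1$ and $\supp b\subseteq p(N)\subseteq U$. So $\cR$ is fine. Given an open cover $\cW$ of $Y$, take $U_x,N_x$ as in Lemma \ref{fibre}(a), and a locally finite partition of unity $\{\eta_x\}$ in $\cR(X)$ subordinate to $\{U_x\}$. The sets $\{\eta_x\ne0\}\subseteq N_x$ are a locally finite clopen cover of $Y$. Splitting each into finitely many pieces gives a locally finite clopen refinement of $\cW$. This proves (F).
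\end{proof}

Thus, among classes of completely regular spaces closed under products with compact spaces, (A) defines the largest on which \cite[Th.~4.41]{Joyc} holds, and (F) the largest on which \cite[Th.~4.40]{Joyc} holds.

\subsection{Spaces with properties (A) and (F)}

\begin{dfn}
A cover is {\it star-countable\/} if each member meets only countably many others. Say that $X$ satisfies (S) if every open cover of $X$ is refined by a cover contained in $\bigcup_{n\in\N}\cV_n$, where each $\cV_n$ is a star-countable open cover of $X$. With star-finite covers, this would be the classical notion of complete paracompactness.

Clearly Lindel\"of spaces and ultraparacompact spaces satisfy (S). So do paracompact, locally Lindel\"of spaces, since a locally finite cover by open sets with Lindel\"of closures is star-countable.

So does every subspace of $D^\N\times[0,1]^\N$, for $D$ discrete. Here we take $\cV_n$ to be the traces of the sets $C\times Q$, where $C\subseteq D^\N$ is given by fixing the first $n$ coordinates, and $Q$ runs over a countable basis of $[0,1]^\N$.
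\end{dfn}

\begin{prop}
\label{classes}
Let $X$ be completely regular.
\begin{itemize}
\item[\bf(a)] If $X$ satisfies {\rm(S)}, then it has {\rm(F)}.
\item[\bf(b)] Suppose $X$ is paracompact, and each point has a neighbourhood covered by countably many closed subspaces of $X$ with {\rm(F)}. Then $X$ has {\rm(F)}.
\item[\bf(c)] If $X$ has {\rm(F)}, and no measurable closed discrete subspace, then it has {\rm(A)}.
\item[\bf(d)] If $X$ is $\N$-compact, then it has {\rm(A)}.
\end{itemize}
\end{prop}

\begin{proof}
Let $p:Y\to X$ be perfect, with $Y$ zero-dimensional.

For (a), let $\cW$ be an open cover of $Y$. Take $U_x,N_x$ as in Lemma \ref{fibre}(a), and apply (S) to $\{U_x\}$. Call two members of $\cV_n$ equivalent if they are joined by a finite chain in $\cV_n$ whose consecutive members meet. Each class $E$ is countable, say $E=\{V_{E,k}:k\in\N\}$, and the unions $C_E=\bigcup_kV_{E,k}$ form a clopen partition of $X$. Whenever $V_{E,k}$ lies in some $U_x$, choose one such $x$ and put $N_{n,E,k}=N_x\cap p^{-1}(C_E)$. These clopen sets cover $Y$, and for fixed $n,k$ they form a locally finite family. Splitting each into finitely many pieces gives a $\sigma$-locally finite clopen refinement of $\cW$.

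For (b), take a locally finite closed cover of $X$ refining the given neighbourhoods, and intersect each member with the countably many closed sets covering it. This gives a $\sigma$-locally finite cover of $X$ by closed sets with (F). Their preimages are a $\sigma$-locally finite closed cover of $Y$ by ultraparacompact sets. As $Y$ is paracompact, the results quoted in \S\ref{s21} show that $\dim Y\le0$, and that $Y$ is ultraparacompact.

For (c), let $\uZ$ be smoothly regular with a perfect map $Z\to X$. Then $\O_Z$ is fine by Theorem \ref{opt}. A closed discrete subspace of $Z$ maps finite-to-one onto a closed discrete subspace of $X$, and so is not measurable. Thus $\uZ$ is affine by Corollary \ref{meas}, and $X$ has (A) by Theorem \ref{opt}.

For (d), let $\cF$ be a countably complete clopen ultrafilter on $Y$. The clopen sets $B\subseteq X$ with $p^{-1}(B)\in\cF$ form a countably complete clopen ultrafilter on $X$, which converges to some $x$. For $C\in\cF$, every clopen neighbourhood of $x$ meets the closed set $p(C)$, so $x\in p(C)$. Now apply Lemma \ref{fibre}(b).
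\end{proof}

Combining (a) and (b) with Theorem \ref{opt} and Corollary \ref{meas} gives a criterion which is easy to check, and which contains Joyce's two theorems.

\begin{cor}
\label{concrete}
Let $\uX$ be smoothly regular, with $X$ paracompact. Suppose each point has a neighbourhood covered by countably many closed subspaces satisfying {\rm(S)}, for instance, closed locally Lindel\"of subspaces. Then $\O_X$ is fine, and $\uX$ is affine if and only if $X$ has no measurable closed discrete subspace.
\end{cor}

\begin{ex}
{\bf(a)} Let $X$ be a CW complex. It is paracompact. For $n\ge0$ and $m\ge1$, take in each $n$-cell the image of the closed ball of radius $1-1/m$. Their union $X_{n,m}$ is closed, and is a topological sum of compact spaces. The $X_{n,m}$ cover $X$, so Corollary \ref{concrete} applies.

\smallskip\noindent{\bf(b)} Let $X$ be a simplicial complex with the metric topology. The points whose nonzero barycentric coordinates are all at least $1/m$ form a closed topological sum of compact spaces. So Corollary \ref{concrete} applies again. Even a cone on an uncountable discrete set is not locally Lindel\"of.

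\smallskip\noindent{\bf(c)} The subspaces of the spaces $D^\N\times[0,1]^\N$, for $D$ discrete and non-measurable, have (A) and (F). This class contains the second countable spaces of \cite[Cor.~4.42]{Joyc}. It is closed under subspaces and countable products, and also under sums indexed by any non-measurable set.

\smallskip\noindent{\bf(d)} Every smoothly regular structure on a closed subspace of $\N^I\times K$, with $K$ compact and $I$ any set, is affine by Proposition \ref{classes}(d) and Theorem \ref{opt}. Such spaces need not be normal.
\end{ex}

For zero-dimensional $X$, the factor $K$ in Theorem \ref{opt}(iii) can be dropped.

\begin{cor}
\label{zero}
Let $X$ be zero-dimensional. The following are equivalent: $X$ is $\N$-compact; $X$ has {\rm(A)}; every smoothly regular structure on $X$ is affine; the sheaf of locally constant real functions makes $X$ an affine $C^\iy$-scheme. The same holds with `ultraparacompact', `{\rm(F)}' and `fine'.
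\end{cor}

\begin{proof}
Each condition implies the next, by Proposition \ref{classes}(a),(d) and Theorem \ref{opt}. The last implies the first, by Lemma \ref{nec} in the affine case. In the fine case, the non-vanishing sets of a locally constant partition of unity give a locally finite clopen refinement.
\end{proof}

\begin{rem}
\label{open}
We do not know whether $K$ can be dropped for all $X$. That is, there might be a space without (A) on which every smoothly regular structure is affine, and similarly for (F). By Theorem \ref{opt}, the corresponding theorem of Joyce would then fail on the product of this space with some compact space.
\end{rem}

\section{A metrizable $C^\iy$-scheme which is not affine}
\label{s5}

By Corollary \ref{concrete}, a paracompact $C^\iy$-scheme of non-measurable cardinality is affine if it is locally Lindel\"of. We now show that the last hypothesis cannot be omitted.

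\begin{thm}
\label{counter}
There is a zero-dimensional, completely metrizable space $M$ of cardinality $\fc$ which is the union of two open $\N$-compact subspaces, but is not $\N$-compact. With the sheaf of locally constant real functions, $\uM$ is a $C^\iy$-scheme which is the union of two affine open subschemes, but is not affine.
\end{thm}

The second sentence follows from the first by Corollary \ref{zero}. We define $M$ in \S\ref{s51}, and prove the first sentence in Propositions \ref{metric}, \ref{local} and \ref{global}.

\subsection{The definition of $M$}
\label{s51}

Let $P=\{0,1\}^\N$ be the Cantor set, and fix an uncountable, closed, nowhere dense subset $T\subset P$. There are countably many nonempty clopen sets $B\subseteq P$, and for each of them $B\sm T$ has cardinality $\fc$.

\begin{dfn}
A {\it demand\/} consists of two countably infinite sets $R_0,R_1\subset P$, and a nonempty clopen set $B_i(\beta)\subseteq P$ for each $i=0,1$ and $\beta\in R_i$. It is {\it thick\/} if $\overline R_0\cap\overline R_1$ is uncountable. There are $\fc$ demands.

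A {\it ladder\/} $\lambda$ is a sequence $(\beta_j^\lambda,\delta_j^\lambda)_{j\in\N}$ in $P\times(P\sm T)$ in which the $\beta_j^\lambda$ are distinct. We drop the superscript when $\lambda$ is clear. The ladder {\it meets\/} a demand if $\beta_j\in R_i$ and $\delta_j\in B_i(\beta_j)$ whenever $j\equiv i$ mod $2$.
\end{dfn}

\begin{lem}
\label{ladders}
There are sets of ladders $\Lambda_1$ and $\Lambda_2$ such that:
\begin{itemize}
\item[\bf(a)] For $k=1,2$, the map $(\lambda,j)\mapsto\delta_j^\lambda$ is injective on $\Lambda_k\times\N$.
\item[\bf(b)] Every demand is met by uncountably many ladders in $\Lambda_1$, and every thick demand by uncountably many ladders in $\Lambda_2$.
\item[\bf(c)] For $\lambda\in\Lambda_2$ the sequence $\beta_j^\lambda$ converges to a point $\ell(\lambda)\in P$, and $\ell:\Lambda_2\to P$ is injective.
\end{itemize}
\end{lem}

\begin{proof}
List the thick demands in order type $\fc$, repeating each uncountably often. We choose one ladder at each stage, so fewer than $\fc$ points have been used before any stage. The uncountable closed set $\overline R_0\cap\overline R_1$ has $\fc$ non-isolated points. Choose one, $\ell$, which has not been used as a limit before. Every neighbourhood of $\ell$ contains infinitely many points of both $R_0$ and $R_1$. So we can choose distinct $\beta_j\to\ell$ alternately from $R_0$ and $R_1$. Then choose the $\delta_j$ in the required sets $B_i(\beta_j)\sm T$, distinct from each other and from all earlier choices. This defines $\Lambda_2$. For $\Lambda_1$ do the same with all demands, ignoring convergence.
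\end{proof}

We put $\Lambda_k=\Lambda_2$ for all $k\ge2$.

\begin{dfn}
A {\it node\/} is a finite sequence $s$ in $P$, possibly empty, with length $|s|$. We write concatenation as juxtaposition, and call the nodes $s\beta$ for $\beta\in P$ the {\it children\/} of $s$. The first $n$ terms of a sequence $z$ form the node $z|n$. The set $M$ has two kinds of points:
\begin{itemize}
\item {\it branches\/} $z=(z_1,z_2,\ldots)$, which are infinite sequences in $P$; and
\item {\it junctions\/} $(s,\lambda,y)$ of {\it level\/} $k\ge1$, where $s$ is a node with $|s|=k-1$, and $\lambda\in\Lambda_k$, and $y=(y_1,y_2,\ldots)$ is an infinite sequence in $T$.
\end{itemize}
Thus $M$ has cardinality $\fc$. For a node $u$, the {\it cylinder\/} $[u]$ consists of the branches extending $u$, and the junctions $(s,\lambda,y)$ with $s$ equal to or extending $u$. Two cylinders meet only if one of their nodes extends the other. A junction of level $k$ lies in no $[u]$ with $|u|\ge k$.

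For a node $s$, a ladder $\lambda\in\Lambda_{|s|+1}$, a finite sequence $t$ in $T$, and $n\in\N$, put
\[
[s,\lambda,t]_n=\bigl\{(s,\lambda,y):y\text{ extends }t\bigr\}\cup\bigcup\nolimits_{j\ge n}[s\beta_j\delta_jt]\subseteq[s].
\]
By Lemma \ref{ladders}(a),
\begin{equation}
\text{if $[s,\lambda,t]_n$ meets $[s,\lambda',t']_{n'}$, then $\lambda=\lambda'$, and one of $t,t'$ extends the other.}
\label{meet}
\end{equation}

The {\it basic neighbourhoods\/} of a branch $z$ are the sets $[z|n]$. Those of a junction $(s,\lambda,y)$ are the sets $[s,\lambda,y|m]_n$. A subset of $M$ is open if it contains a basic neighbourhood of each of its points. Clearly all the sets $[u]$ and $[s,\lambda,t]_n$ are open. We check that they are also closed.

A branch outside $[u]$ lies in a cylinder disjoint from $[u]$. So does a junction $(s,\lambda,y)\notin[u]$, unless $u$ properly extends $s$. In that case $[s,\lambda,\es]_n$ misses $[u]$ for large $n$, as the $\beta_j$ are distinct. Hence $[u]$ is closed.

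Now let $z\in[s]\sm[s,\lambda,t]_n$. If $z\in[s\beta]$ for some $\beta$, note that $[s\beta]\cap[s,\lambda,t]_n$ is empty or a cylinder, and so is closed. Otherwise $z=(s,\lambda',y')$, and $[s,\lambda',y'|m]_0$ for $m=|t|$ misses $[s,\lambda,t]_n$ by \eqref{meet}. Hence $[s,\lambda,t]_n$ is closed.

The basic neighbourhoods of a point intersect only in that point. So $M$ is Hausdorff and zero-dimensional.
\end{dfn}

\subsection{$M$ is completely metrizable}

We use Frink's metrization theorem \cite{Frin}. It says that a Hausdorff space is metrizable if each point $z$ has a decreasing neighbourhood basis $W_n(z)$, $n\ge1$, with the following property: for all $z$ and $n$ there is an $m$ such that
\begin{equation}
W_m(z')\cap W_m(z)\ne\es\quad\text{implies}\quad W_m(z')\subseteq W_n(z).
\label{frink}
\end{equation}

\begin{prop}
\label{metric}
$M$ is completely metrizable.
\end{prop}

\begin{proof}
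For a branch $z$ put $W_n(z)=[z|n]$. For a junction $z=(s,\lambda,y)$ of level $k$, put $W_n(z)=[s|n]$ if $n<k$, and $W_n(z)=[s,\lambda,y|n]_n$ if $n\ge k$. These are decreasing neighbourhood bases.

We claim that {\it if $z,z'$ are junctions of levels $k\le k'\le m$, then $W_m(z)$ and $W_m(z')$ are equal or disjoint}. For $k=k'$ this follows from \eqref{meet}. Let $k<k'$, and suppose $w$ lies in both $W_m(z)=[s,\lambda,t]_m$ and $W_m(z')=[s',\lambda',t']_m$. As $w\in[s']$ it is not a junction of level $k$, so $w\in[v]$ for some $v=s\beta_j^\lambda\delta_j^\lambda t$. As $|v|=k+1+m>k'$, the point $w$ is not a junction of level $k'$ either. So $w\in[v']$ for some $v'=s'\beta_{j'}^{\lambda'}\delta_{j'}^{\lambda'}t'$. Now $v$ and $v'$ must agree in place $k'+1$. But there $v$ has a term of $t$, which lies in $T$, and $v'$ has $\delta_{j'}^{\lambda'}\notin T$. This proves the claim.

We verify \eqref{frink}, first for a branch $z$. Suppose a set $[s,\lambda,t]_m$ of level $k=|s|+1\le n$ meets $[z|(n+1)]$. Then $z_{k+1}=\delta_j^\lambda$ for some $j\ge m$. By Lemma \ref{ladders}(a), for each $k\le n$ at most one pair $(\lambda,j)$ has $z_{k+1}=\delta_j^\lambda$. Choose $m>n$ larger than all these $j$. If $W_m(z')$ meets $W_m(z)$, then $z'$ is a branch or a junction of level greater than $n$. So $W_m(z')$ lies in a cylinder $[u]$ with $|u|=n$, and we must have $u=z|n$.

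Next let $z=(s,\lambda,y)$ have level $k$. We may suppose $n\ge k$. Take $m=k+1+n$, and let $W_m(z')$ meet $W_m(z)$. If $z'$ is a junction of level at most $m$, then $W_m(z')=W_m(z)$ by the claim. Otherwise $W_m(z')=[u]$ with $|u|=m$. Then $u=s\beta_j\delta_j(y|n)$ for some $j\ge m$, so $[u]\subseteq W_n(z)$. Hence $M$ is metrizable.

By \cite[Th.s 3.9.2 \& 4.3.26]{Enge}, complete metrizability follows if we show this: a family of closed sets with the finite intersection property, which for each $m$ has a member inside some $W_m(z^m)$, has nonempty intersection. The sets $W_m(z^m)$ meet pairwise. If infinitely many of them have the form $[s,\lambda,t]_m$ with the same value of $|s|$, then by \eqref{meet} these are a neighbourhood basis at one junction. Otherwise $W_m(z^m)\subseteq[u_m]$ with $|u_m|\to\iy$, and the $[u_m]$ are a neighbourhood basis at one branch. In either case every set in the family meets every neighbourhood of this point, and so contains it.
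\end{proof}

\subsection{$M$ is locally $\N$-compact}

\begin{prop}
\label{local}
The open sets $U=\bigcup_{\beta\in P}[\beta]$ and $V=\bigcup_{\lambda\in\Lambda_1}[\es,\lambda,\es]_0$ cover $M$, and are $\N$-compact.
\end{prop}

\begin{proof}
They cover $M$, as $M\sm U$ is the set of junctions of level $1$. We will use the following observation about a countably complete clopen ultrafilter $\cF$ on any space:
\begin{itemize}
\item[$(*)$] Let $C\in\cF$ and $g:C\to P$ be continuous. There is a point $q\in P$ such that any countable family of clopen sets covering $g^{-1}(q)$ has a member in $\cF$.
\end{itemize}
Indeed, by compactness of $P$ there is a $q$ with $g^{-1}(B)\in\cF$ for all clopen $B\ni q$. The given family and the complements of these countably many sets $g^{-1}(B)$ cover the space.

Both $U$ and $V$ are topological sums of at most $\fc$ clopen subsets of $M$, using \eqref{meet} for $V$. Apply $(*)$ to a map to $P$ which takes distinct constant values on the summands. It shows that a countably complete clopen ultrafilter on $U$ or $V$ contains a summand. So it is enough to prove that a countably complete clopen ultrafilter $\cF$ on $M$ converges if it contains some $[\beta]$, or some $[\es,\lambda,\es]_0$.

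For a nonempty node $s$, define $g_s:[s]\to P$ by $g_s=\beta$ on $[s\beta]$, and $g_s(s,\lambda,y)=\ell(\lambda)$. It is continuous by Lemma \ref{ladders}(c). The fibre $g_s^{-1}(q)$ is covered by $[sq]$ and at most one set $[s,\lambda,\es]_0$, as $\ell$ is injective. So by $(*)$:
\begin{itemize}
\item[(i)] If $[s]\in\cF$ with $s\ne\es$, then $\cF$ contains some $[sq]$ or some $[s,\lambda,\es]_0$.
\end{itemize}
Next define $g:[s,\lambda,t]_0\to P$ by $g=g_{s\beta_j\delta_jt}$ on $[s\beta_j\delta_jt]$, and $g(s,\lambda,y)=y_{|t|+1}$. It is continuous, being constant on $[s,\lambda,tq]_0$ for each $q\in T$. The fibre $g^{-1}(q)$ is covered by the cylinders $[s\beta_j]$ for $j\in\N$, together with $[s,\lambda,tq]_0$ if $q\in T$. So by $(*)$:
\begin{itemize}
\item[(ii)] If $[s,\lambda,t]_0\in\cF$, then $\cF$ contains some $[s\beta_j]$ or some $[s,\lambda,tq]_0$.
\end{itemize}

If $\cF$ contains cylinders $[s]$ with $|s|$ arbitrarily large, it converges to a branch. Otherwise let $s$ be the longest node with $[s]\in\cF$. Then $\cF$ contains some $[s,\lambda,\es]_0$, by (i) if $s\ne\es$, and by assumption if $s=\es$. Applying (ii) repeatedly gives an infinite sequence $y$ in $T$ with $[s,\lambda,y|m]_0\in\cF$ for all $m$. No $[s\beta_j]$ lies in $\cF$, so $[s,\lambda,y|m]_n\in\cF$ for all $m,n$. Thus $\cF$ converges to $(s,\lambda,y)$.
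\end{proof}

\subsection{$M$ is not $\N$-compact}

\begin{dfn}
A {\it full tree at\/} a node $s$ is a set $\Theta$ of nodes extending $s$, with $s\in\Theta$, such that all but countably many children of each node in $\Theta$ lie in $\Theta$. A {\it branch of\/} $\Theta$ is a branch $z$ with $z|n\in\Theta$ for all $n\ge|s|$.

A countable intersection of full trees at $s$ is a full tree at $s$. Since $T$ is uncountable, every full tree at $s$ has a branch $sy$ with all terms of $y$ in $T$.
\end{dfn}

\begin{lem}
\label{dich}
Let $C\subseteq M$ be clopen. Then $C$ or $M\sm C$ contains all branches of some full tree at $\es$.
\end{lem}

\begin{proof}
Give the points of $C$ colour $1$, and the other points colour $0$. Say that a node $s$ {\it has colour\/} $i$ if all branches of some full tree at $s$ have colour $i$. This holds if and only if all but countably many children of $s$ have colour $i$. We must show that $\es$ has a colour.

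Call a nonempty clopen $B\subseteq P$ an {\it $i$-witness for\/} $s$ if $s\delta$ has colour $i$ for all but countably many $\delta\in B$. Let $O_i(s)$ be the union of the $i$-witnesses for $s$. As there are countably many clopen sets, $s\delta$ has colour $i$ for all but countably many $\delta\in O_i(s)$. Call $s$ {\it good\/} if $P\sm(O_0(s)\cup O_1(s))$ is countable. A node with a colour is good. A good node $s$ with $O_{1-i}(s)=\es$ has colour $i$.

Suppose that all children of $s$ are good, and put $k=|s|+1$ and $S_i=\{\beta\in P:O_i(s\beta)\ne\es\}$. Then
\begin{equation}
s\beta\text{ has colour $i$ for all }\beta\in P\sm S_{1-i}.
\label{col}
\end{equation}
Given countably infinite sets $R_i\subseteq S_i$ for $i=0,1$, we can form a demand by taking $B_i(\beta)$ to be an $i$-witness for $s\beta$. We claim that {\it only countably many ladders in $\Lambda_k$ meet this demand}.

Suppose not. Let $E$ be the set of $\delta\in P$ such that, for some $i$ and $\beta\in R_i$, we have $\delta\in B_i(\beta)$ but $s\beta\delta$ does not have colour $i$. Then $E$ is countable. By Lemma \ref{ladders}(a), some $\lambda\in\Lambda_k$ meets the demand and has no $\delta_j$ in $E$. So $s\beta_j\delta_j$ has colour $j$ mod $2$, as shown by some full tree $\Theta_j$. The set
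\[
\{u:s\beta_j\delta_ju\in\Theta_j\text{ for all }j\in\N\}
\]
is a full tree at $\es$, and so has a branch $y$ with all terms in $T$. The branches $s\beta_j\delta_jy$ have alternating colours. But they converge to the junction $(s,\lambda,y)$ as $j\to\iy$. This contradicts $C$ being clopen, and proves the claim.

Let $s\ne\es$. If $\overline S_0\cap\overline S_1$ were uncountable, countable dense subsets $R_i\subseteq S_i$ would give a thick demand, contradicting the claim and Lemma \ref{ladders}(b). So $\overline S_0\cap\overline S_1$ is countable. By \eqref{col} we have $P\sm\overline S_{1-i}\subseteq O_i(s)$, so $s$ is good.

Thus a nonempty node which is not good has a child which is not good. If there were such a node, we would get a branch $z$ with $z|n$ not good for all large $n$. But for large $n$ the cylinder $[z|n]$ lies in $C$ or in $M\sm C$, so $z|n$ has a colour, and is good. Therefore all nonempty nodes are good.

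Finally take $s=\es$. By the claim and Lemma \ref{ladders}(b) for $\Lambda_1$, the sets $S_0$ and $S_1$ are not both infinite. If $S_{1-i}$ is finite, then $\es$ has colour $i$ by \eqref{col}.
\end{proof}

\begin{prop}
\label{global}
$M$ is not $\N$-compact.
\end{prop}

\begin{proof}
Let $\cF$ be the family of clopen sets which contain all branches of some full tree at $\es$. Countably many such trees have a common branch. Together with Lemma \ref{dich}, this shows that $\cF$ is a countably complete clopen ultrafilter.

The branches in any one of the sets $[\beta]$ or $[\es,\lambda,\es]_0$ have only countably many first terms, so none of these sets is in $\cF$. But they cover $M$. Hence $\cF$ does not converge.
\end{proof}

This completes the proof of Theorem \ref{counter}. We end with two consequences.

\begin{ex}
At least one of $U,V$ in Proposition \ref{local} is not ultraparacompact. Otherwise $M$ would have (A) by Proposition \ref{classes}(a)--(c), and so would be $\N$-compact. By Corollary \ref{zero}, this gives a metrizable {\it affine\/} $C^\iy$-scheme whose structure sheaf is not fine. Such a $C^\iy$-scheme can also be obtained from the $\N$-compact metrizable spaces of positive dimension due to Mr\'owka \cite{Mrow} and Kulesza \cite{Kule}.
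\end{ex}

\begin{ex}
The underlying space of a non-affine $C^\iy$-scheme can even be a Banach space. Give $M$ a complete metric, and embed it isometrically as a closed subset of a Banach space $Z$ of cardinality $\fc$. Define $\O_Z$ by \eqref{lc}, with $Y=M$. Then $\uZ$ is smoothly regular by Urysohn's lemma, and is not affine by Lemma \ref{nec}.

The open sets $U'=Z\sm(M\sm U)$ and $V'=Z\sm(M\sm V)$ cover $Z$. We show that $U'$ is affine; the proof for $V'$ is the same. Let $\phi$ be an $\R$-point of $\O_Z(U')$. We use the fact that $\R$-algebra morphisms from a $C^\iy$-ring to $\R$ are $\R$-points \cite[Prop.~I.3.6]{MoRe}.

Suppose $\phi(c)\ne0$ for some $c$ vanishing on $U$. Then $f\mapsto\phi(fc)/\phi(c)$ extends $\phi$ to an $\R$-algebra morphism on all continuous functions $f:U'\to\R$. The sheaf of continuous functions on $U'$ is fine, so this morphism is an evaluation by Corollary \ref{meas}. Otherwise, by Tietze's theorem, $\phi$ factors through the ring of locally constant functions on $U$, and is an evaluation by Proposition \ref{local} and Corollary \ref{zero}. So $U'$ is affine by Lemma \ref{points}.
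\end{ex}

\end{document}
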